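# On the Preciseness of Subtyping for Asynchronous Sessions with Mixed Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A session subtyping is precise when it allows exactly those replacements that no context can turn into a failure. Precise asynchronous subtypings are known when every choice is directed, that is, has one peer and one direction. This paper removes the restriction, so that types are arbitrary communicating automata over unbounded FIFO queues. We first define a subtyping by two inclusions between sets of traces, and prove that it is sound and complete for liveness under fair reception. An effective variant, which is strictly larger, is sound and complete for finite-state contexts. Next we show that on directed types both coincide with a coinductive relation that allows no anticipation of outputs. For two parties this relation is the synchronous subtyping. We then prove that no such presentation exists in general. On finite-state types the first subtyping is $\Pi^1_2$-complete, and the complement of the second is complete for the sets recursively enumerable in Kleene's $\mathcal O$. Hence no system of inductive or coinductive rules with arithmetical side conditions is precise.

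## 1. Introduction

**Subtyping and choice.** Session subtyping [11] says when a participant following one protocol may replace a participant following another. Over asynchronous channels it also justifies optimisations, because it lets a participant send a message earlier than its protocol prescribes [21]. Chen, Dezani-Ciancaglini, Scalas and Yoshida [9] determined the safe replacements exactly for two parties. Ghilezan et al. [12] did so for any number of parties.

Both results assume that every choice is *directed*: its branches are all outputs to one peer, or all inputs from one peer. Such types cannot express a timeout, an interrupt, or a server that takes whichever request comes first. Recent calculi therefore allow choices among several peers [18] and *mixed* choices between inputs and outputs, both synchronously [23] and asynchronously [1, 4]. Types then become arbitrary communicating automata [5].

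The known asynchronous subtypings do not survive this extension. Consider a worker $\mathsf r$ that receives a job from a manager $\mathsf p$ and acknowledges it, and an optimised worker that acknowledges first:

$$S=\mathsf p?\mathit{job}.\,\mathsf p!\mathit{ack}.\,\mathsf{end}\qquad\qquad T=\mathsf p!\mathit{ack}.\,\mathsf p?\mathit{job}.\,\mathsf{end}\tag{1.1}$$

In [9] and [12], $T$ is a subtype of $S$. Now let the manager treat an unsolicited acknowledgement as a signal to stop:

$$\mathsf r!\mathit{job}.\,\mathsf r?\mathit{ack}.\,\mathsf{end}\;+\;\mathsf r?\mathit{ack}.\,\mathsf{end}$$

With $S$ the second branch is never taken and the session terminates. With $T$ it can be taken, and the worker then waits forever. So we must ask again which replacements are safe, and whether rules can describe them.

**Preciseness.** We follow the notion of Ligatti et al. [17] and Chen et al. [9], in the form used by Ghilezan et al. for liveness. A context $C$ is a session in which one participant is missing, and $C[T]$ supplies that participant with type $T$. A session is *live* if, in every fair run, all messages are received and nobody gets stuck.

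**Definition 1.1 (Preciseness).** A relation $\leqslant$ is *precise* for a class $\mathcal C$ of contexts when, for all types $T,S$,

$$T\leqslant S\iff \text{for every } C\in\mathcal C,\ \text{if } C[S] \text{ is live then } C[T] \text{ is live.}$$

The direction $\Rightarrow$ is *soundness* and the direction $\Leftarrow$ is *completeness*.

**Three results.** The first result is preciseness for unrestricted choice (Theorem 3.3). We associate with a type its fair traces and its failing traces. A subtype must have no more of either than its supertype, among the traces along which the supertype can still be kept live. This relation, $\leqslant_{\mathsf m}$, is precise for all contexts. An effective variant $\leqslant_{\mathsf e}$ is precise for finite-state contexts.

The second result determines what remains of asynchronous subtyping on directed types (Theorem 4.4). Outputs may be permuted with outputs and inputs with inputs, but no output may cross an input. For two parties, the precise subtyping of the asynchronous calculus with mixed choice is the *synchronous* subtyping. It is therefore decidable, unlike the relation for directed contexts [6, 15].

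The third result gives the exact degrees of $\leqslant_{\mathsf m}$ and $\leqslant_{\mathsf e}$ (Theorem 5.2). The method of [9] presents subtyping by coinductive rules and its negation by inductive rules. We show that neither presentation can exist once a participant may choose between two receivers, even if all types and contexts are finite-state (Corollary 5.3).

The first and third results assume *fair reception*: a message that its receiver is able to take infinitely often is eventually taken. The second holds with or without this assumption.

**Contributions.** To our knowledge, these are the first precise subtypings for asynchronous mixed choice that do not refer to a global protocol. They also give the first proof that preciseness can be out of reach of inductive and coinductive rules. Three ideas come from earlier work. Fair traces as the behaviour of an asynchronous component are due to Jonsson [14]. Our viability condition adapts usability from testing theory [3, 25]. The coding in §5 follows Finkel [10].

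**Outline.** §2 defines the calculus and the two subtypings, and proves soundness. §3 proves completeness. §4 treats directed types. §5 computes the degrees and rules out precise rule systems. §6 discusses related work and §7 concludes. Appendix A contains two routine proofs.

## 2. Asynchronous Session Calculus with Mixed Choice

### 2.1. Syntax

An *action* is an output $\mathsf p!\ell$ or an input $\mathsf p?\ell$, where $\mathsf p$ is a participant and $\ell$ a label. *Types* are the possibly infinite trees generated by

$$T\;::=\;\mathsf{end}\;\mid\;\mathsf{error}\;\mid\;\textstyle\sum_{i\in I}\alpha_i.T_i$$

where $I$ is finite and non-empty and the actions $\alpha_i$ are distinct. Such a sum *offers* the $\alpha_i$. A type mentions finitely many participants and labels. It is *regular*, or finite-state, if it has finitely many distinct subtrees. As in [1], we do not distinguish types from processes.

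A *path* of $T$ is a finite or infinite sequence of actions that can be followed from the root. It determines the types it visits. Any sequence of actions has, for each $\mathsf p$, an *output stream* and an *input stream*: the labels it sends to $\mathsf p$ and the labels it receives from $\mathsf p$, in order.

A *session* assigns types to finitely many participants.

### 2.2. Operational semantics and liveness

There is one FIFO queue for each ordered pair of participants, initially empty. There are two kinds of transition.

- If the type of $\mathsf p$ offers $\mathsf q!\ell$, then $\mathsf p$ may append $\ell$ to the queue from $\mathsf p$ to $\mathsf q$ and move to the continuation.
- If it offers $\mathsf q?\ell$, and $\ell$ is first in the queue from $\mathsf q$ to $\mathsf p$, then $\mathsf p$ may remove $\ell$ and move to the continuation.

A *run* is a finite or infinite sequence of transitions, and it gives each participant a path. The input $\mathsf q?\ell$ is a *residue* of $\mathsf p$ if $\ell$ is the first message from $\mathsf q$ to $\mathsf p$ that is sent and never received.

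**Definition 2.1 (Fairness and liveness).** A path $\pi$ with a set $R$ of residues is *fair* if:

- **(F1)** when $\pi$ is finite, its last type offers no output and no action in $R$;
- **(F2)** an action in $R$ is offered at only finitely many positions of $\pi$.

It is *live* if $R=\emptyset$ and $\pi$ is infinite or ends in $\mathsf{end}$. A run is fair (live) if the paths of all participants are fair (live). A session is *live* if all its fair runs are live.

Condition (F1) says that a participant that can move does move. Condition (F2) is fair reception. Without (F2), the timeout loop $U=\mathsf p?a.U+\mathsf p!\mathit{timeout}.U$ would fail in every context that ever sends $a$. For directed types (F2) holds automatically, and liveness is that of [12]. Every finite run extends to a fair one (Lemma A.1).

Some calculi also count it as an error to listen to a queue whose first label is not offered. This is covered by adding a branch $\mathsf q?\ell.\mathsf{error}$ for each missing label. The contexts we construct accept every label that can arrive on the queues they listen to.

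### 2.3. Subtyping

Fix a participant $\mathsf r$, and finite sets $P$ of *peers* and $L$ of labels containing those of the types to be compared. A *context* is a session that contains $P$ but not $\mathsf r$. It is *regular* if all its types are. We assume that only peers send to $\mathsf r$, and only labels in $L$. This loses nothing: any other message to $\mathsf r$ is never received, so its branch can be replaced by an output to a fresh participant followed by $\mathsf{error}$.

Let $\mathit{In}$ and $\mathit{Out}$ be the inputs and outputs over $P$ and $L$, and let $A=\mathit{In}\cup\mathit{Out}\cup\{\bullet\}$. A *trace* is a word in $A^\omega$ and a *history* is a word in $A^*$. They record the view of the context:

- $\mathsf p?\ell$ means that $\mathsf p$ sends $\ell$ to $\mathsf r$;
- $\mathsf p!\ell$ means that $\ell$ arrives at $\mathsf p$ from $\mathsf r$;
- $\bullet$ means that neither happens.

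Occurrences of actions in two words *correspond* if they have the same position in the same stream.

**Definition 2.2 (Traces of a type).** A path $\pi$ *fits* a trace $\beta$ if:

1. the output streams of $\pi$ equal those of $\beta$, and its input streams are prefixes of those of $\beta$;
2. whenever an input precedes an output in $\pi$, the corresponding input precedes the corresponding output in $\beta$.

The residues of $\pi$ are then the first unconsumed inputs of $\beta$, at most one per peer. $\mathrm{Tr}(T)$ is the set of traces fitted by a fair path of $T$. $\mathrm{Bad}(T)\subseteq\mathrm{Tr}(T)$ is the set of traces fitted by a fair path of $T$ that is not live.

Two traces are *similar* if they agree after deleting $\bullet$. Both $\mathrm{Tr}(T)$ and $\mathrm{Bad}(T)$ are closed under similarity.

A context that keeps $S$ live must avoid not only failures of $S$, but also histories after which a failure can no longer be prevented. We describe these histories by a game that mentions $S$ alone.

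**Definition 2.3 (Viability).** A *strategy* is a function $f:A^*\to\mathit{In}\cup\{\bullet\}$. Its *plays from* a history $h$ are the traces $h\,d_0e_0\,d_1e_1\cdots$ in which an opponent chooses each $d_i\in\mathit{Out}\cup\{\bullet\}$, and $e_i=f(h\,d_0e_0\cdots d_i)$. The strategy *wins from* $h$ if none of these plays is in $\mathrm{Bad}(S)$.

A history is *viable* for $S$ if some strategy wins from it. A trace is viable for $S$ if all its prefixes are.

**Definition 2.4 (Subtyping).** $T\leqslant_{\mathsf m}S$ holds if every trace $\beta$ viable for $S$ satisfies

$$\beta\in\mathrm{Tr}(T)\Rightarrow\beta\in\mathrm{Tr}(S)\qquad\text{and}\qquad\beta\in\mathrm{Bad}(T)\Rightarrow\beta\in\mathrm{Bad}(S).$$

**Example 2.5.**

1. For the types (1.1), the trace $\mathsf p!\mathit{ack}\,\bullet^\omega$ is in $\mathrm{Tr}(T)$ but not in $\mathrm{Tr}(S)$. It is viable: from the empty history send one $\mathit{job}$, and from its other prefixes send nothing. Hence $T\not\leqslant_{\mathsf m}S$.
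2. We have $\mathsf p!a.\mathsf p?b.\mathsf{end}+\mathsf p?b.\mathsf p!a.\mathsf{end}\leqslant_{\mathsf m}\mathsf p!a.\mathsf p?b.\mathsf{end}$. Indeed, every trace fitted by the path $\mathsf p?b\;\mathsf p!a$ is fitted by $\mathsf p!a\;\mathsf p?b$, with the same residues.
3. No trace is viable for $\mathsf p!a.\mathsf q!a.\mathsf p?0.\mathsf{end}+\mathsf q!a.\mathsf p!a.\mathsf p?1.\mathsf{end}$, since a strategy cannot tell which label is expected. Every type is a subtype of this one.

A finite-state context cannot single out an arbitrary infinite trace. It can only test effectively described sets of traces. Below, $\Sigma^1_1$ always means the effective (lightface) class: the projections of the sets of infinite branches of decidable trees.

**Definition 2.6 (Effective subtyping).** A *probe* for $S$ is a set $K$ of traces viable for $S$. It *separates* $T$ from $S$ if it meets $\mathrm{Tr}(T)$ but not $\mathrm{Tr}(S)$, or meets $\mathrm{Bad}(T)$ but not $\mathrm{Bad}(S)$. It is *effective* if:

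1. $K$ is $\Sigma^1_1$;
2. there are a decidable set $H$ containing all prefixes of members of $K$, and a computable $F$, such that $F(h,\cdot)$ wins from $h$ for every $h\in H$.

$T\leqslant_{\mathsf e}S$ holds if no effective probe for $S$ separates $T$ from $S$.

A separating probe has a separating singleton subset. So $T\leqslant_{\mathsf m}S$ holds exactly when no probe separates $T$ from $S$, and $\leqslant_{\mathsf m}$ is included in $\leqslant_{\mathsf e}$.

### 2.4. Soundness

An *open run* of a context $C$ is an infinite sequence of labelled steps of four kinds:

- a peer $\mathsf p$ sends $\ell$ to $\mathsf r$, with label $\mathsf p?\ell$;
- a message $\ell$ is *injected* at the end of the queue from $\mathsf r$ to $\mathsf p$, with label $\mathsf p!\ell$;
- a participant of $C$ makes any other transition, with label $\bullet$;
- nothing happens, with label $\bullet$.

Its labels form a trace. Fairness and liveness of an open run refer to the participants of $C$. We write $\mathrm{Tr}(C)$ for the traces of fair open runs, and $\mathrm{Bad}(C)$ for the traces of fair open runs that are not live.

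**Lemma 2.7 (Composition).** $C[U]$ is not live if and only if $\mathrm{Tr}(C)$ meets $\mathrm{Bad}(U)$ or $\mathrm{Bad}(C)$ meets $\mathrm{Tr}(U)$.

The proof is in Appendix A.

**Lemma 2.8.** If $C[S]$ is live, then $\mathrm{Tr}(C)$ and $\mathrm{Bad}(C)$ are probes for $S$. They are effective if $C$ is regular.

*Proof.* Let $H$ be the set of label sequences of finite initial segments of open runs. For $h\in H$, fix the first such segment labelled $h$ in some enumeration.

The strategy $F(h,\cdot)$ continues this segment. It treats each move $d_i$ as an injection or an idle step. It then performs one turn of the scheduler of Lemma A.1 and answers with the label of that turn. The resulting open run is fair, so every play lies in $\mathrm{Tr}(C)$. By Lemma 2.7 no play lies in $\mathrm{Bad}(S)$. Hence every history in $H$ is viable.

If $C$ is regular, then $H$ is decidable and $F$ is computable, because each configuration has finitely many steps. Fairness and liveness are arithmetical properties of an open run, so $\mathrm{Tr}(C)$ and $\mathrm{Bad}(C)$ are $\Sigma^1_1$. ∎

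**Theorem 2.9 (Soundness).** $\leqslant_{\mathsf m}$ is sound for all contexts, and $\leqslant_{\mathsf e}$ is sound for regular contexts.

*Proof.* Suppose $C[S]$ is live and $C[T]$ is not. By Lemma 2.7, either $\mathrm{Tr}(C)$ meets $\mathrm{Bad}(T)$ but not $\mathrm{Bad}(S)$, or $\mathrm{Bad}(C)$ meets $\mathrm{Tr}(T)$ but not $\mathrm{Tr}(S)$. By Lemma 2.8 this gives a separating probe, which is effective if $C$ is regular. ∎

## 3. Completeness for Mixed Choice

We turn a separating probe into a context in three steps.

- **[Step 1]** We define *drivers*, which are sequential programs that observe $\mathsf r$ and answer it, and we realise each driver by a context.
- **[Step 2]** For a probe $K$ we build a driver that tries to follow a trace of $K$, and switches to a winning strategy if it cannot.
- **[Step 3]** We show that the resulting context is live with $S$ and not with $T$.

**Characteristic contexts.** An *observation* is an element of $\mathit{Out}$ or one of two *ticks* $0$ and $1$. A *driver* $g$ maps each non-empty finite sequence of observations to an *answer* in $\mathit{In}\cup\{\bullet\}$. It also marks some of these sequences as *releasing*.

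An infinite sequence $d$ of observations is *complete* if both ticks occur in it infinitely often. It is *armed* if no prefix is releasing. Its *play* is the trace

$$\bar d_0\;g(d_0)\;\bar d_1\;g(d_0d_1)\cdots$$

where $\bar d_i$ is $\bullet$ if $d_i$ is a tick, and $d_i$ otherwise.

**Lemma 3.1.** For each driver $g$ there is a context $C_g$ with the following property. For every type $U$, the session $C_g[U]$ is not live if and only if

- some complete sequence has its play in $\mathrm{Bad}(U)$, or
- some complete armed sequence has its play in $\mathrm{Tr}(U)$.

If $g$ is computable, including its marking, then $C_g$ can be chosen regular.

*Proof.* Besides the peers, $C_g$ has a controller $\mathsf c$, two clocks $\mathsf k_0,\mathsf k_1$ and a watcher $\mathsf w$. A clock has type $K_0=\mathsf c!\mathit{tick}.K_0$, and the watcher has type $\mathsf c?\mathit{go}.\mathsf{end}$. Each peer has type

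$$F_0=\sum_{\ell\in L}\mathsf r?\ell.\,\mathsf c!\ell.\,F_0\;+\;\sum_{\ell\in L}\mathsf c?\ell.\,\mathsf r!\ell.\,F_0\;+\;\mathsf c?\mathit{ping}.\,F_0$$

with $\mathit{ping}\notin L$. The controller works in rounds. In each round it does the following.

1. It offers every $\mathsf p?\ell$, read as the observation $\mathsf p!\ell$, and both $\mathsf k_i?\mathit{tick}$, read as the tick $i$.
2. If the answer of $g$ is $\mathsf p?\ell$, it sends $\ell$ to $\mathsf p$.
3. It sends $\mathit{ping}$ to all peers.
4. At the first releasing prefix, it sends $\mathit{go}$ to $\mathsf w$.

Consider a fair open run of $C_g$, with trace $\beta$. The clocks send forever, so by (F1) the controller performs infinitely many rounds. By (F2) it has no residue, so its sequence $d$ of observations is complete. Each peer is sent infinitely many pings, so in the same way it moves forever and has no residue. Thus the open run fails to be live exactly when $\mathsf w$ waits forever, that is, when $d$ is armed.

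The play of $d$ has the same streams as $\beta$. The controller issues an input before the peer forwards it, and observes an output after it is injected. So an input that precedes an output in $\beta$ also precedes it in the play. Hence every path fitting $\beta$ fits the play, with the same residues.

Conversely, let $d$ be complete. Produce each observation just before the controller receives it, and let each message of the controller be handled at once. This gives a fair open run whose trace is similar to the play of $d$. It fails to be live exactly when $d$ is armed. The equivalence now follows from Lemma 2.7.

If $g$ is computable, we give the controller a finite control, and add a participant that returns every message the controller sends it. The two queues between them store a tape, so the controller can record its observations and evaluate $g$, as in [5]. We let it circulate the whole tape at least once per round. Each evaluation terminates, all tape messages are received, and the new participant moves forever. The rest of the argument is unchanged. ∎

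**Following a probe.** The two clocks supply the driver with an arbitrary sequence of natural numbers. It uses them to guess a trace of $K$ together with a witness of membership.

**Lemma 3.2.** Let $K$ be a non-empty probe for $S$ that is a singleton or is effective. There is a driver, computable in the second case, such that:

1. the play of every complete armed sequence is similar to a member of $K$;
2. every member of $K$ is similar to the play of a complete armed sequence;
3. no complete sequence that is not armed has its play in $\mathrm{Bad}(S)$.

*Proof.* We use a tree $W$ of pairs $(h,w)\in A^n\times\mathbb N^n$ whose infinite branches project onto $K$, and strategies $F(h,\cdot)$ winning from $h$ for all $(h,w)\in W$.

If $K=\{\beta\}$, let $W$ consist of the prefixes of $\beta$ paired with zeros, and choose the strategies by viability. If $K$ is effective, take a decidable tree for $K$ and prune the nodes with $h\notin H$. Fix a computable enumeration of $A\times\mathbb N$ by the positive integers.

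The driver keeps a node $(h,w)$ of $W$, initially the root. It counts the ticks $0$ up to the next tick $1$, and decodes the count as a pair $(a,m)$. If $(ha,wm)\in W$, it proceeds as follows.

- If $a\in\mathit{In}\cup\{\bullet\}$, it answers $a$ to that tick $1$ and moves to $(ha,wm)$.
- If $a\in\mathit{Out}$, it requires the next observation to be $a$, and then moves to $(ha,wm)$.

All other answers in this mode are $\bullet$. In every other situation the driver *gives up*. This happens if the count is zero, if the new node is outside $W$, if an output is observed while counting, or if the required output does not come next. On giving up, the driver releases. From then on it follows $F(h,\cdot)$, taking the offending observation as the opponent's first move and reading ticks as $\bullet$.

If the driver gives up, the play is similar to a play of $F(h,\cdot)$ from $h$. This proves (3). If it never gives up on a complete sequence, it descends an infinite branch of $W$, and the play is similar to the first component of that branch. This proves (1).

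For (2), take a branch that projects to the given trace. For each of its pairs $(a,m)$ in turn, with code $j$, supply the ticks $0^j1$, followed by $a$ if $a\in\mathit{Out}$. ∎

**Theorem 3.3 (Preciseness).** $\leqslant_{\mathsf m}$ is precise for the class of all contexts, and $\leqslant_{\mathsf e}$ is precise for the class of regular contexts.

*Proof.* Soundness is Theorem 2.9. For completeness, let $K$ separate $T$ from $S$, where $K$ is a singleton or effective. Let $g$ be the driver of Lemma 3.2. In both cases of separation $K$ misses $\mathrm{Bad}(S)$, so by (1) and (3) no complete sequence has its play in $\mathrm{Bad}(S)$.

Suppose $K$ meets $\mathrm{Tr}(T)$ but not $\mathrm{Tr}(S)$. By (1), no complete armed sequence has its play in $\mathrm{Tr}(S)$. By (2), some has its play in $\mathrm{Tr}(T)$. By Lemma 3.1, $C_g[S]$ is live and $C_g[T]$ is not.

Suppose instead that $K$ meets $\mathrm{Bad}(T)$. Keep the answers of $g$, but mark every sequence as releasing. Now no sequence is armed, so $C_g[S]$ is live. By (2) some play is in $\mathrm{Bad}(T)$, so $C_g[T]$ is not live.

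If $K$ is effective, then $C_g$ is regular in both cases. ∎

No sum in $C_g$ mixes inputs with outputs. The theorem therefore also holds for calculi that merely allow a choice among several peers, such as that of [18].

## 4. Preciseness for Directed Types

A type is *directed* if it is regular, does not contain $\mathsf{error}$, and each of its sums is a *selection* $\sum_i\mathsf p!\ell_i.T_i$ or a *branching* $\sum_i\mathsf p?\ell_i.T_i$ with a single peer $\mathsf p$. In this section $T$ and $S$ are directed, while contexts remain arbitrary.

### 4.1. Phase subtyping

A *phase* is a non-empty path whose actions all have the same direction, and which is infinite or ends in a type offering no action of that direction. Two phases are *equivalent* if they have the same streams.

Fix a direction and one stream per peer. A directed type has exactly one maximal path in that direction whose streams are prefixes of the given ones. We call it the path *driven* by these streams. In particular, any phase whose streams are prefixes of the given ones is the driven path.

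**Definition 4.1.** $\leqslant_{\mathsf d}$ is the largest relation such that $T\leqslant_{\mathsf d}S$ implies one of the following.

- **[sub-end]** $T=S=\mathsf{end}$.
- **[sub-out]** Both are selections, and each phase of $T$ is equivalent to a phase of $S$.
- **[sub-in]** Both are branchings, and each phase of $S$ is equivalent to a phase of $T$.

In the last two cases, if the two phases are finite and lead to $T'$ and $S'$, then $T'\leqslant_{\mathsf d}S'$ is also required.

### 4.2. Soundness

**Proposition 4.2.** If $T\leqslant_{\mathsf d}S$, then $T\leqslant_{\mathsf m}S$.

*Proof.* Let $\beta$ be viable for $S$, and let $\pi$ be a fair path of $T$ that fits $\beta$. We match $\pi$ phase by phase. Suppose $\pi=\theta\pi_1$, where $\theta$ has been matched by a path $\theta'$ of $S$, and these paths lead to types $T'\leqslant_{\mathsf d}S'$.

- If $T'=S'=\mathsf{end}$, we stop.
- If they are selections, then $\pi_1$ starts with a phase by (F1), and [sub-out] matches it.
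- If they are branchings, let $\sigma'$ be the path of $S'$ driven by the inputs of $\beta$ that $\theta$ has not consumed. If $\sigma'$ is a phase, [sub-in] gives an equivalent phase of $T'$. This is the driven path of $T'$, so by (F1) $\pi_1$ starts with it.

We also stop after matching an infinite phase.

If the matching never fails, it yields a path $\pi'$ of $S$ with the same streams as $\pi$, in which each output is preceded by the same inputs. So $\pi'$ fits $\beta$ with the same residues. It is infinite or ends in $\mathsf{end}$, so it is fair, and it is live exactly when $\pi$ is.

The matching fails only if $\sigma'$ ends in a branching. If $\pi_1$ contains no output, then $\theta'\sigma'$ fits $\beta$, is fair, and is not live. Hence $\beta\in\mathrm{Bad}(S)\subseteq\mathrm{Tr}(S)$, and both implications of Definition 2.4 hold.

It remains to exclude that the matching fails and $\pi_1$ contains an output. In that case $\pi_1$ starts with a finite input phase $\sigma$. Let $h$ be the longest prefix of $\beta$ all of whose outputs correspond to outputs of $\theta$. The next letter of $\beta$ corresponds to an output of $\pi_1$. By Definition 2.2(2), all inputs of $\theta\sigma$ therefore occur in $h$.

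Take any strategy. Let the opponent supply the outputs of $\theta$ missing from $h$, and then $\bullet$ forever. Call the resulting play $\beta'$. Let $\sigma''$ be the path of $S'$ driven by the inputs of $\beta'$ not consumed by $\theta$.

Suppose $\sigma''$ is a phase. Then $T'$ has an equivalent phase, which must be its path driven by those inputs, namely $\sigma$. So the streams of $\sigma''$ are also available in $\beta$, and $\sigma'=\sigma''$. This contradicts the failure of the matching.

Hence $\sigma''$ ends in a branching. The path $\theta'\sigma''$ fits $\beta'$, because every input preceding one of its outputs lies in $h$ and precedes that output in $\beta$. This path is fair and not live. So no strategy wins from $h$, contradicting the viability of $\beta$. ∎

### 4.3. Completeness

**Proposition 4.3.** If $T\leqslant_{\mathsf d}S$ fails, there is a regular context $C$ such that $C[S]$ is live and $C[T]$ is not. This holds with or without (F2).

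*Proof.* Each peer obeys a controller $\mathsf c$, and has type

$$\begin{aligned}G={}&\textstyle\sum_{\ell}\mathsf c?\ell.\,\mathsf r!\ell.\,G\;+\;\mathsf c?\mathit{get}.\sum_\ell\mathsf r?\ell.\,\mathsf c!\ell.\,G\;+\;\mathsf c?\mathit{ping}.\,G\;+\;\mathsf c?\mathit{stop}.\,\mathsf{end}\\&+\;\textstyle\mathsf c?\mathit{check}.\big(\mathsf c!\mathit{ok}.\,G+\sum_\ell\mathsf r?\ell.\,\mathsf{error}\big)\end{aligned}$$

where $\ell$ ranges over $L$ and the other labels are fresh. To *perform a check*, the controller sends $\mathit{check}$ to all peers and collects their replies. The controller walks along $S$, pinging all peers at each node.

- At a selection towards $\mathsf p$, it sends $\mathit{get}$ to $\mathsf p$ and follows the reported label. It moves to $\mathsf{error}$ if that label is not offered.
- At a branching from $\mathsf p$, it performs a check, chooses an offered label, sends it to $\mathsf p$ and follows it.
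- At $\mathsf{end}$, it performs a check, stops the peers and terminates.

Call this context $D$. In $D[S]$, participant $\mathsf r$ follows the same path as the controller, and every message is received. During a check, all earlier outputs have been fetched and $\mathsf r$ cannot pass the current node. So no peer reaches $\mathsf{error}$, and $D[S]$ is live by (F1) alone.

Since $T\leqslant_{\mathsf d}S$ fails, a finite sequence of equivalent finite phases leads from $(T,S)$ to a pair $(T',S')$ that has different shapes or has an unmatched phase. Otherwise, the pairs reachable in this way would satisfy Definition 4.1. Let $h$ be the resulting path of $S$. The session $D[T]$ can perform these phases, answering every check with $\mathit{ok}$. It then has $\mathsf r$ at $T'$, the controller at $S'$, and all queues empty.

*Case 1: $S'$ is a selection.* Let $\sigma$ be the unmatched phase of $T'$, or the empty path if $T'$ is not a selection. Let $\mathsf r$ perform $\sigma$. The controller follows the path $\sigma'$ of $S'$ driven by the streams of $\sigma$.

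If $\sigma'$ ends in a selection, the context waits forever or reaches $\mathsf{error}$. Otherwise $\sigma'$ is a phase that omits a message of $\sigma$. If $\sigma'$ is infinite, that message is never received. If $\sigma'$ is finite, the next check can reach $\mathsf{error}$.

*Case 2: $S'$ is not a selection and $T'$ is.* Then $\mathsf r$ can send at once, and the check can reach $\mathsf{error}$.

*Case 3: $S'=\mathsf{end}$ and $T'$ is a branching.* Then $\mathsf r$ waits forever.

*Case 4: $S'$ is a branching and $T'$ is not a selection.* Let $\sigma'$ be a phase of $S'$ with no equivalent phase in $T'$. Let $\sigma$ be the input path of $T'$ driven by the streams of $\sigma'$.

Suppose $\sigma$ does not end in a selection. Let the controller follow $\sigma'$, so that $\mathsf r$ never sends again. If $\sigma'$ leads to a selection, the context waits forever. Otherwise $\mathsf r$ is sent nothing more. As $\sigma$ is not a phase equivalent to $\sigma'$, it leaves a message unreceived or waits forever.

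Suppose $\sigma$ ends in a selection. Then it omits some input of $\sigma'$. Choose a finite prefix $\kappa$ of $\sigma'$ containing all inputs of $\sigma$, and modify the controller after the path $h$ only. There it sends the inputs of $\sigma$, performs a check, sends the remaining inputs of $\kappa$, and resumes its walk at the end of $\kappa$. The context is still regular.

With $S$, participant $\mathsf r$ cannot complete $\sigma'$ before this check is over, so the session is still live. With $T$, it can perform $\sigma$ and an output before the check, which then can reach $\mathsf{error}$. ∎

**Theorem 4.4 (Preciseness for directed types).** On directed types, $\leqslant_{\mathsf d}$, $\leqslant_{\mathsf m}$ and $\leqslant_{\mathsf e}$ coincide. The relation $\leqslant_{\mathsf d}$ is precise for all contexts and for regular contexts, with or without (F2).

*Proof.* Proposition 4.2 and Theorem 2.9 give soundness, and Proposition 4.3 gives completeness. The three relations then coincide by Theorem 3.3. The proofs of Lemmas 2.7 and 2.8, Theorem 2.9 and Proposition 4.2 remain valid if (F2) is deleted from Definition 2.1. ∎

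The *synchronous subtyping* $\leqslant_{\mathsf s}$ of [9], without payloads, is the largest relation that relates $\mathsf{end}$ to $\mathsf{end}$, a selection to a selection with at least its labels, and a branching to a branching with at most its labels, and that relates the continuations of common labels.

**Corollary 4.5.**

1. On directed types with a single peer, the precise subtyping is $\leqslant_{\mathsf s}$.
2. On directed types in which every cycle contains an input and an output, the precise subtyping is decidable in coNP.

*Proof.* (1) With one peer, equivalent phases are equal. Following a phase action by action shows that $\leqslant_{\mathsf s}$ is included in $\leqslant_{\mathsf d}$.

Conversely, let $T\leqslant_{\mathsf d}S$ be selections, and let $T$ offer $\ell$ with continuation $T_\ell$. Some phase starts with $\ell$, so $S$ offers $\ell$, with continuation $S_\ell$. If $T_\ell$ is not a selection, this single action is a phase, and $T_\ell\leqslant_{\mathsf d}S_\ell$. Otherwise the phases of $T_\ell$ are tails of phases of $T$, and [sub-out] again gives $T_\ell\leqslant_{\mathsf d}S_\ell$. Branchings are dual.

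(2) Phases are no longer than the number of states, and the only candidate match for a phase is the driven path. To refute $T\leqslant_{\mathsf d}S$, guess a sequence of matched phases that repeats no pair of states, followed by a mismatch. This certificate has polynomial size. ∎

## 5. The Limits of Rule-Based Subtyping

We now consider regular types with unrestricted choice. We use three standard facts [24].

- **(H1)** A $\Sigma^1_1$ set $X\subseteq\{0,1\}^\omega$ has the form $\{z:\exists w\in\mathbb N^\omega\ \forall n\ R(z{\restriction}n,w{\restriction}n)\}$, where $R$ is decidable and is obtained effectively from an index of $X$. The analogous normal form holds for sets of numbers.
- **(H2)** Deciding from such an index whether $X=\{0,1\}^\omega$ is $\Pi^1_2$-complete.
- **(H3)** Kleene's $\mathcal O$ is a $\Pi^1_1$-complete set of numbers. A set is recursively enumerable in $\mathcal O$ exactly when it has the form $\{m:\exists n\,(B_1(m,n)\wedge B_2(m,n))\}$, with $B_1\in\Pi^1_1$ and $B_2\in\Sigma^1_1$. All such sets are $\Delta^1_2$, and the complete ones are not decidable with oracle $\mathcal O$.

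**Types without inputs.** Let $U$ contain neither inputs nor $\mathsf{error}$. Write $\mathrm{Str}(U)$ for the set of tuples of output streams of its maximal paths. Then $\mathrm{Tr}(U)$ consists of the traces whose output streams lie in $\mathrm{Str}(U)$, and $\mathrm{Bad}(U)$ consists of those among them that contain an input. For two such types $T$ and $S$ this has two consequences.

- **(A)** If $\mathrm{Str}(T)\subseteq\mathrm{Str}(S)$, then $T\leqslant_{\mathsf m}S$.
- **(B)** Every set of input-free traces is a probe for $S$, and it is effective if it is $\Sigma^1_1$. Indeed, the strategy that always answers $\bullet$ wins from every input-free history.

The next lemma hides a nondeterministic computation in the order of outputs to different peers, which no context can observe.

**Lemma 5.1 (Representation).** From an index of a $\Sigma^1_1$ set $X\subseteq\{0,1\}^\omega$ one can compute regular types $T,S$ without inputs or $\mathsf{error}$, with $T$ directed, such that

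$$\mathrm{Str}(T)\setminus\mathrm{Str}(S)=\{\langle z\rangle:z\notin X\}$$

for a computable injection $z\mapsto\langle z\rangle$.

*Proof.* By (H1) and [20], we can construct a nondeterministic counter machine $M$ that repeats the following. It guesses the next value of $w$, reads the next bit of $z$, and tests $R$ on the prefixes obtained so far. If a test fails, it idles forever. Then $z\in X$ exactly when some run of $M$ reads all of $z$.

The machine has $k$ counters, initially zero, and never halts. Its instructions are increment, decrement of a non-zero counter, zero test, binary nondeterministic jump, and reading a bit.

The peers are $\mathsf b,\mathsf u,\mathsf v,\mathsf x_0,\dots,\mathsf x_k,\mathsf y,\mathsf y'$. For $z\in\{0,1\}^\omega$ and $x\in\{\#,a\}^\omega$, let $\langle z,x\rangle$ be the tuple with $z$ on $\mathsf b$, a constant infinite stream on $\mathsf u$ and on $\mathsf v$, and $x$ on all other peers. Put

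$$\rho=\#a\;\#aa\;\#aaa\cdots\qquad\text{and}\qquad\langle z\rangle=\langle z,\rho\rangle.$$

Block $n$ of $\rho$ is $\#a^n$. Its positions are $(n,0),\dots,(n,n)$, with $\#$ at $(n,0)$.

The type $T$ repeatedly selects a bit and sends it to $\mathsf b$, sends to $\mathsf u$ and $\mathsf v$, and selects a letter and sends it to all other peers. So $\mathrm{Str}(T)$ is the set of all tuples $\langle z,x\rangle$.

In describing $S$, to *scan* a stream means to perform a selection with both labels towards that peer, and to continue according to the label. A path that produces a given tuple thus reads the tuple like a multitape automaton. The state $\mathit{Free}$ cycles through all peers forever, selecting any label, so it can complete any prefix of any tuple $\langle z,x\rangle$.

Initially $S$ scans $\#a\#$ on $\mathsf y$, and $\#$ on $\mathsf y'$ and on each $\mathsf x_i$. It moves to $\mathit{Free}$ on any other letter. It then performs rounds $n=1,2,\dots$, each with three parts.

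1. *Verification.* It scans $\mathsf y'$ and $\mathsf y$ together. For each $a$ on $\mathsf y'$ it requires $a$ on $\mathsf y$. At the next $\#$ on $\mathsf y'$ it requires $a\#$ on $\mathsf y$, and this part ends. If a requirement fails, it moves to $\mathit{Free}$.
2. *Hidden choice.* It sends one message to $\mathsf u$ and one to $\mathsf v$, in either order. The order resolves the next instruction if that is a nondeterministic jump.
3. *Simulation.* It executes one instruction of $M$. It scans $\mathsf x_0$ up to and including the next $\#$. Alongside, it scans the same number of letters on each $\mathsf x_i$ with $i\ge1$, but one more if counter $i$ is incremented and one fewer if it is decremented. Counter $i$ is taken to be zero when the last letter scanned on $\mathsf x_i$ before this round is $\#$. A read instruction scans one bit on $\mathsf b$.

All this needs only finite control, so $S$ is regular.

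Consider the paths whose streams are prefixes of $\langle z,x\rangle$. By induction, the verification of round $n$ terminates. It succeeds exactly when $x$ begins with the first $n+1$ blocks of $\rho$ followed by $\#$.

Also by induction, before round $n$ the stream $\mathsf x_0$ has been scanned up to $(n,0)$. Each $\mathsf x_i$ with $i\ge1$ has been scanned up to $(n,j_i)$, where $j_i<n$ is the value of counter $i$. Indeed, round $n$ scans $n+1$ letters on $\mathsf x_0$, and $n+1$ letters lead from $(n,j)$ to $(n+1,j)$. All these positions lie in the verified prefix.

If $x\ne\rho$, some verification fails, possibly the initial one. Then $S$ reaches $\mathit{Free}$, and $\langle z,x\rangle\in\mathrm{Str}(S)$.

If $x=\rho$, the state $\mathit{Free}$ is never reached. The maximal paths under consideration simulate exactly the runs of $M$ on $z$. Each produces all streams other than $\mathsf b$ in full, and it produces $\mathsf b$ in full exactly when the run reads all of $z$. Hence $\langle z\rangle\in\mathrm{Str}(S)$ if and only if $z\in X$. ∎

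**Theorem 5.2 (Degree of precise subtyping).** On regular types:

1. $\leqslant_{\mathsf m}$ is $\Pi^1_2$-complete;
2. the complement of $\leqslant_{\mathsf e}$ is many-one complete for the sets recursively enumerable in $\mathcal O$.

Both lower bounds hold for types without inputs and with a directed subtype.

*Proof.* The statement "$C[U]$ is not live" is $\Sigma^1_1$ in $C$ and $U$, since it asserts that there is a run with an arithmetical property. By Theorem 3.3, $T\leqslant_{\mathsf m}S$ says that every context satisfies a disjunction of a $\Sigma^1_1$ and a $\Pi^1_1$ condition. This is $\Pi^1_2$.

Likewise, $T\not\leqslant_{\mathsf e}S$ says that some regular context, coded by a number, satisfies a conjunction of a $\Pi^1_1$ and a $\Sigma^1_1$ condition. By (H3) this is recursively enumerable in $\mathcal O$.

For the lower bound in (1), take $T,S$ from Lemma 5.1. If $X=\{0,1\}^\omega$, then $T\leqslant_{\mathsf m}S$ by (A). If $z\notin X$, then by (B) any input-free trace with streams $\langle z\rangle$ separates $T$ from $S$. We conclude by (H2).

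For (2), let $E=\{m:\exists n\,(B_1(m,n)\wedge B_2(m,n))\}$ be as in (H3). By (H1), $B_2(m,n)$ holds exactly when a certain decidable tree has an infinite branch. Let $Y_{m,n}$ be the set of codes $0^{w_0}10^{w_1}1\cdots$ of the branches of this tree. It is arithmetical, uniformly in $m$ and $n$. Define

$$X_m=\{0,1\}^\omega\setminus\{\,0^n1z\;:\;B_1(m,n)\text{ and }z\in Y_{m,n}\,\}.$$

This set is $\Sigma^1_1$ uniformly in $m$, so Lemma 5.1 yields types $T_m,S_m$.

If $m\notin E$, then $X_m=\{0,1\}^\omega$. By (A), $T_m\leqslant_{\mathsf m}S_m$, and hence $T_m\leqslant_{\mathsf e}S_m$.

If $m\in E$, with witness $n$, let $K$ be the set of input-free traces whose streams are $\langle 0^n1z\rangle$ for some $z\in Y_{m,n}$. This set is non-empty and $\Sigma^1_1$, so by (B) it is an effective probe. It is contained in $\mathrm{Tr}(T_m)$ and disjoint from $\mathrm{Tr}(S_m)$. Hence $T_m\not\leqslant_{\mathsf e}S_m$. ∎

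**Rule systems.** Code judgements by numbers. They may carry any finite data, such as queues, environments or finite sets of states. A *rule system* is a monotone operator $\Phi$ on sets of judgements such that "$j\in\Phi(J)$" is arithmetical in $j$ and $J$.

A relation on regular types is *rule-definable* if it reduces computably to the least or the greatest fixed point of a rule system. This covers the subtyping rules of [9] and their negation rules. It also allows infinitely many premises and undecidable arithmetical side conditions.

**Corollary 5.3.** No rule-definable relation is precise, either for all contexts or for regular contexts, and neither is the complement of one. Moreover, $\leqslant_{\mathsf m}$ is strictly included in $\leqslant_{\mathsf e}$, already on regular types.

*Proof.* A judgement $j$ is in the least fixed point of $\Phi$ when $\forall J\,(\Phi(J)\subseteq J\Rightarrow j\in J)$, which is $\Pi^1_1$. It is in the greatest fixed point when $\exists J\,(J\subseteq\Phi(J)\wedge j\in J)$, which is $\Sigma^1_1$. So rule-definable relations and their complements are decidable with oracle $\mathcal O$. By Theorem 5.2 and (H3), neither $\leqslant_{\mathsf m}$ nor $\leqslant_{\mathsf e}$ is.

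Finally, $\leqslant_{\mathsf e}$ is $\Delta^1_2$ and $\leqslant_{\mathsf m}$ is not, so the two differ. ∎

The hidden choice is the only sum of $S$ in Lemma 5.1 that is not directed. If $M$ is deterministic, we can fix the order of $\mathsf u$ and $\mathsf v$, and $S$ becomes directed. Let $M$ read one bit whenever a given enumeration produces a new element. Then $T\leqslant_{\mathsf d}S$ holds exactly when the enumerated set is infinite. So the hypothesis on cycles in Corollary 4.5(2) cannot simply be dropped: without it, $\leqslant_{\mathsf d}$ is $\Pi^0_2$-hard.

## 6. Related Work

**Preciseness.** Chen et al. [9] prove preciseness for binary sessions, with respect to mismatches, deadlocks and orphan messages. Their calculus includes delegation, which ours does not. Ghilezan et al. [12] treat asynchronous multiparty sessions, and McDermott and Yoshida [19] give a coinductive reformulation of their relation. Bravetti, Padovani and Zavattaro [7] characterise a binary subtyping that preserves fair termination. Choice is directed in all these works. Theorem 4.4 does not contradict them, since our contexts are more discriminating.

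**Mixed and sender-driven choice.** Peters and Yoshida [23] study synchronous mixed choice. The asynchronous systems of Barbanera and Dezani-Ciancaglini [1] and Bocchi et al. [4] ensure correctness through global types. Li, Stutz and Wies [16] consider substitution for unrestricted communicating automata, relative to a fixed global type and with deadlock freedom and protocol fidelity as the criterion. Our relations quantify over all live contexts and preserve liveness.

**Traces and testing.** It has been known since Brock and Ackerman [8] that nondeterministic merging exposes the causal order between inputs and outputs. The example in §1 is an instance. Jonsson [14] proved that fair traces are fully abstract for asynchronous networks, with respect to their input/output behaviour.

Preservation of liveness requires two further ingredients: the failing traces, and the restriction to viable ones. The latter corresponds to usability in Bernardi and Hennessy [3] and to uncoverable traces in Vogler, Stahl and Müller [25]. Bernardi et al. [2] characterise the must-preorder of asynchronous CCS, which has unordered buffers and no fairness assumption. The difference between assuming (F2) and omitting it is analogous to that between fair and angelic merge [22].

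**Undecidability.** Asynchronous subtyping for directed types is undecidable [6, 15], but it still has a coinductive presentation. The connection between fairness and the analytical hierarchy is classical [13]. Finkel [10] proved that universality and inclusion are $\Pi^1_2$-complete for two-tape Büchi automata. Lemma 5.1 adapts his idea of keeping counters as offsets into a fixed word of growing blocks, and Theorem 5.2(1) is the counterpart of his result for session types. We know of no earlier counterpart of $\leqslant_{\mathsf e}$ or of its degree.

## 7. Conclusion

We have characterised the safe replacements among asynchronous sessions with unrestricted choice, both for arbitrary and for finite-state contexts. On directed types the answer is a simple coinductive relation, from which the anticipation of outputs has disappeared. Beyond directed types, every inductive or coinductive subtyping is unsound or incomplete. A type system for mixed choice that wants a precise rule-based subtyping must therefore restrict its types or its contexts, or change the property it preserves.

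Three questions remain open. We have not treated payloads or delegation. Outside directed types our preciseness results rely on fair reception, and we do not know the precise subtyping under (F1) alone. Finally, it would be useful to find decidable classes that contain real races, such as the types projected from the protocols of [4].

## References

1. F. Barbanera, M. Dezani-Ciancaglini. Asynchronous multiparty sessions with mixed choice. arXiv:2604.06872, 2026.
2. G. Bernardi, I. Castellani, P. Laforgue, L. Stefanesco. Constructive characterisations of the must-preorder for asynchrony. arXiv:2501.13002, 2025.
3. G. Bernardi, M. Hennessy. Mutually testing processes. *LMCS* 11(2), 2015.
4. L. Bocchi, R. Hu, A. L. Voinea, S. Thompson. Mixed choice in asynchronous multiparty session types. arXiv:2602.23927, 2026.
5. D. Brand, P. Zafiropulo. On communicating finite-state machines. *J. ACM* 30(2), 1983.
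6. M. Bravetti, M. Carbone, G. Zavattaro. Undecidability of asynchronous session subtyping. *Inf. Comput.* 256, 2017.
7. M. Bravetti, L. Padovani, G. Zavattaro. A sound and complete characterization of fair asynchronous session subtyping. arXiv:2506.06078, 2025.
8. J. D. Brock, W. B. Ackerman. Scenarios: a model of non-determinate computation. LNCS 107, 1981.
9. T. Chen, M. Dezani-Ciancaglini, A. Scalas, N. Yoshida. On the preciseness of subtyping in session types. *LMCS* 13(2), 2017.
10. O. Finkel. Highly undecidable problems for infinite computations. *RAIRO ITA* 43(2), 2009.
11. S. Gay, M. Hole. Subtyping for session types in the pi calculus. *Acta Informatica* 42, 2005.
12. S. Ghilezan, J. Pantović, I. Prokić, A. Scalas, N. Yoshida. Precise subtyping for asynchronous multiparty sessions. POPL 2021.
13. D. Harel. Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness. *J. ACM* 33(1), 1986.
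14. B. Jonsson. A fully abstract trace model for dataflow and asynchronous networks. *Distributed Computing* 7, 1994.
15. J. Lange, N. Yoshida. On the undecidability of asynchronous session subtyping. FoSSaCS 2017.
16. E. Li, F. Stutz, T. Wies. Deciding subtyping for asynchronous multiparty sessions. ESOP 2024.
17. J. Ligatti, J. Blackburn, M. Nachtigal. On subtyping-relation completeness, with an application to iso-recursive types. *TOPLAS* 39(1), 2017.
18. R. Majumdar, M. Mukund, F. Stutz, D. Zufferey. Generalising projection in asynchronous multiparty session types. CONCUR 2021.
19. D. McDermott, N. Yoshida. Denotational reasoning for asynchronous multiparty session types. arXiv:2604.10646, 2026.
20. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
21. D. Mostrous, N. Yoshida, K. Honda. Global principal typing in partially commutative asynchronous sessions. ESOP 2009.
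22. P. Panangaden, E. W. Stark. Computations, residuals, and the power of indeterminacy. ICALP 1988.
23. K. Peters, N. Yoshida. Separation and encodability in mixed choice multiparty sessions. LICS 2024.
24. H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
25. W. Vogler, C. Stahl, R. Müller. Trace- and failure-based semantics for responsiveness. *Acta Informatica* 51, 2014.

## Appendix A. Proofs of Section 2

**Lemma A.1 (Fair scheduler).** Let the participants take turns in cyclic order. At its turn, a participant receives if it can, using the least recently served of the queues from which it can receive, with ties broken in a fixed order. Otherwise it sends if it can, and otherwise it idles. Every run that follows this rule from some point on is fair, even if messages are injected between turns.

*Proof.* A residue is eventually at the head of its queue, and stays there. If the path of a participant is finite, then its last type offers neither an output nor a residue, since it would otherwise move at a later turn. This is (F1).

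Suppose a residue from $\mathsf q$ is offered at infinitely many positions. Then at infinitely many turns the participant can receive from $\mathsf q$, but serves another queue. Once served, that queue is forever more recent than the queue from $\mathsf q$. There are finitely many queues, so this is impossible. This is (F2). ∎

**Proof of Lemma 2.7.** Fairness and liveness depend only on paths and residues, and both constructions below preserve these.

($\Rightarrow$) Take a fair run of $C[U]$ that is not live, and let $\pi$ be the path of $\mathsf r$. Replace the sends of $\mathsf r$ by injections and its receptions by idle steps. If the run is finite, pad it with idle steps. This gives a fair open run of $C$, with some trace $\beta$.

The path $\pi$ fits $\beta$, because a message is sent before it is received. Either $\pi$ or the path of some participant of $C$ is not live. Hence $\beta\in\mathrm{Tr}(C)\cap\mathrm{Bad}(U)$ or $\beta\in\mathrm{Bad}(C)\cap\mathrm{Tr}(U)$.

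($\Leftarrow$) Take a fair open run with trace $\beta$ and a fair path $\pi$ of $U$ fitting $\beta$, at least one of which is not live. Before each step of the open run, insert actions of $\pi$ as follows.

1. If the step injects a message that $\mathsf r$ has not yet sent, let $\mathsf r$ follow $\pi$ up to and including the corresponding output. By Definition 2.2(2), all inputs it needs have already been sent.
2. Let $\mathsf r$ perform its next action, if that is an output or an input whose message has been sent.

By Definition 2.2(1) and induction, every action of $\pi$ is eventually performed.

Now delete the injections and the idle steps. Each message of $\mathsf r$ is sent no later than it was injected, and in the same order on its queue. So every reception by a participant of $C$ remains possible. The result is a fair run of $C[U]$ that is not live. ∎
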